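\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{\mathrm{t}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Ht}{\mathsf{Height}}
\newcommand{\Wd}{\mathsf{Width}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Critical trees thin out slowly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Donderwinkel and Kortchemski showed that any critical Bienaym\'e tree
conditioned to have $n$ vertices has height $\omega(\ln n)$ and width $o(n)$ in
probability. We give a short, elementary proof in which both bounds come from a single
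estimate: up to a logarithmic error, each generation contains only a small fraction of
the vertices that remain. We also give a short proof that the bounds cannot be improved.
\end{abstract}

\maketitle

\section{\bf Introduction}

The $k$th \emph{generation} of a rooted tree $\tree$ consists of the vertices at distance
$k$ from the root. We write $\Ht(\tree)$ for the index of the last nonempty generation,
$\Wd(\tree)$ for the size of the largest generation, and $|\tree|$ for the total number
of vertices.

Let $\mu=(\mu_k,k\ge0)$ be a probability distribution on the nonnegative integers, and
let $\T$ be a Bienaym\'e (or Galton--Watson) tree with offspring distribution $\mu$. Call
$\mu$ \emph{critical} if its mean $m(\mu)$ equals $1$. Let $\T_n$ have the law of $\T$
given that $|\T|=n$; whenever $\T_n$ appears, $n$ is restricted to the values for which
this event has positive probability. Our main purpose is to give a simple proof of the
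following result of Addario-Berry, Donderwinkel \& Kortchemski \cite[Theorem~1.1]{ADK25}.

\begin{thm}\label{thm:main}
If $\mu$ is critical then, in probability as $n\to\infty$,
\[
\frac{\Ht(\T_n)}{\ln n}\longrightarrow\infty
\qquad\text{and}\qquad
\frac{\Wd(\T_n)}{n}\longrightarrow0 .
\]
\end{thm}

Here is the idea. Delete the generations of $\T_n$ one at a time, starting at the root.
If no deletion removes much more than a fraction $\eps$ of the remaining vertices, then no
generation is much larger than $\eps n$, and at least of order $\eps^{-1}\ln n$ deletions
are needed to exhaust the tree. On the other hand, if a deletion removes more than a
fraction $\eps$, then the vertices present just before it have fewer than $1-\eps$
children on average. These vertices form a final segment of the breadth-first order, and
a Chernoff-type bound shows that long segments of this kind are unlikely.

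We also give a short proof that the orders $\ln n$ and $n$ are the best possible, which
is \cite[Theorem~1.2]{ADK25}.

\begin{thm}\label{thm:sharp}
For every positive function $f$ with $f(n)\to\infty$, some critical $\mu$ satisfies
\[
\limsup_{n\to\infty}\p\big(\Ht(\T_n)<f(n)\ln n\ \text{ and }\ \Wd(\T_n)>n/f(n)\big)=1 .
\]
\end{thm}

Much more is known when $\mu$ is regular. For critical $\mu$, the rescaled height
converges in distribution if $\mu$ has finite variance \cite{Ald93}, or if it is attracted
to a stable law of index in $(1,2]$ \cite{Duq03}. Asymptotics for index $1$ are obtained
in a separate part of \cite{ADK25}, which we do not revisit. For subcritical $\mu$ with a
power-law tail, the width has order $n$ and the height has order $\ln n$
\cite{JS11,Kor15}. Bounds that need no regularity appear in
\cite{Add19,ABHK22,AD24,DK25}. In particular, Donderwinkel \& Khanfir \cite{DK25} show
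that $\Ht(\T_n)\Wd(\T_n)/(n\ln n)$ is always tight. By their result, the height bound in
Theorem~\ref{thm:main} implies the width bound.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in
\cite[Section~4]{ADK25}. It first establishes that $\p(|\T|=n)=e^{-o(n)}$, using local
limit and local large deviation estimates. It then bounds the width by truncating a random
walk bridge and applying the Vervaat transform. The height needs another argument, which
controls the total degree of the high-degree vertices, passes to labeled trees with a
given degree sequence, applies the Foata--Fuchs bijection, and couples the result with
runs of heads in coin tossing. We keep the first estimate, which is also in
\cite{Jan12}, and prove it in a few lines by the supermultiplicativity argument behind
Fekete's lemma. All the later steps are replaced by one moment computation,
Proposition~\ref{prop:key}.

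The tools in that computation are classical. Breadth-first exploration is used to bound
heights and widths from above in \cite{ADJ13,Add12,Add19}. Our use of Maclaurin's
inequality is an instance of Hoeffding's comparison of sampling with and without
replacement \cite{Hoe63}, which is applied to random trees in \cite{Mar19}, for example.
The principle that a symmetric conditioning of probability $e^{-o(n)}$ costs little per
coordinate is familiar from Csisz\'ar's work on conditional limit theorems \cite{Csi84}.
For Theorem~\ref{thm:sharp}, we borrow from \cite[Section~5]{ADK25} the idea of adding
an atom of mass of order $1/N$ at a large integer $N$. First moment bounds and Baire's
theorem then take the place of the uniform local limit estimates, stochastic domination
and induction used there.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:coding} lists the textbook facts about branching processes that we use.
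Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp}
is proved, independently, in Section~\ref{sec:sharp}. Section~\ref{sec:questions} raises
two questions.

\section{\bf Bienaym\'e trees, generations and random walks}\label{sec:coding}

\subsection{Generations}
All trees are rooted plane trees, and the \emph{degree} of a vertex is its number of
children. For a finite tree $\tree$, let $Z_k=Z_k(\tree)$ be the size of generation $k$,
and let
\[
R_k=R_k(\tree)=Z_k+Z_{k+1}+\cdots
\]
be the number of vertices that remain once generations $0,\dots,k-1$ are deleted.

Write $n=|\tree|$, and let $d_1,\dots,d_n$ be the degrees in \emph{breadth-first order},
that is, generation by generation and from left to right within each generation. The last
$R_k$ vertices in this order make up generations $k,k+1,\dots$, so they have $R_{k+1}$
children in total. Hence
\begin{equation}\label{eq:segment}
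\sum_{i=n-R_k+1}^{n}(d_i-1)=R_{k+1}-R_k=-Z_k,\qquad 0\le k\le\Ht(\tree).
\end{equation}

\subsection{The random walk}
For a finite tree $\tree$ as above, $\p(\T=\tree)=\mu_{d_1}\cdots\mu_{d_n}$. We have
$\E[Z_k(\T)]=m(\mu)^k$, and therefore $\E|\T|=\sum_{k\ge0}m(\mu)^k$. From now on we assume
that $m(\mu)\le1$, and that $\mu_1\ne1$ (if $\mu_1=1$ then $\T_n$ is never defined). The
tree $\T$ is then almost surely finite.

Let $X_1,X_2,\dots$ be independent, with each $X_i+1$ distributed according to $\mu$. Set
$S_i=X_1+\dots+X_i$ and $\zeta=\inf\{i\ge1:S_i=-1\}$. Revealing the degrees of $\T$ in
breadth-first order produces a sequence with the law of $(X_1+1,\dots,X_\zeta+1)$.
Moreover,
\begin{equation}\label{eq:dwass}
p_n:=\p(|\T|=n)=\p(\zeta=n)=\frac1n\,\p(S_n=-1).
\end{equation}
The last equality is the cycle lemma: if $S_n=-1$, then exactly one of the $n$ cyclic
shifts of $(X_1,\dots,X_n)$ gives a walk that first visits $-1$ at time $n$. See
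\cite{Dwa69} and \cite[Chapter~6]{Pit06} for these facts.

\section{\bf The generations of large critical trees}\label{sec:main}

In this section $\mu$ is critical. For $\eps\in(0,1)$ and a finite tree $\tree$, define
\[
D_\eps(\tree)=\max_{0\le k\le\Ht(\tree)}\big(Z_k(\tree)-\eps R_k(\tree)\big).
\]
The next proposition shows that $D_\eps(\T_n)$ is at most of order $\ln n$.

\begin{prop}\label{prop:key}
For each $\eps\in(0,1)$ there are $\lambda,C>0$, depending only on $\mu$ and $\eps$, such
that $\E\big[e^{\lambda D_\eps(\T_n)}\big]\le Cn^2$ whenever $p_n>0$.
\end{prop}

We deduce the theorem first, and prove the proposition afterwards.

\subsection{A tree that thins out slowly is tall and narrow}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Proposition~\ref{prop:key}]
Fix $\eps\in(0,1)$. Let $\tree$ be a tree with $n$ vertices and height $h$, and write
$D=D_\eps(\tree)$. For $0\le k\le h$ we have $Z_k\le\eps R_k+D$. Since $Z_k=R_k-R_{k+1}$,
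this can also be written as
\[
\eps R_{k+1}+D\ge(1-\eps)(\eps R_k+D).
\]
Now $R_0=n$, $R_{h+1}=0$ and $D\ge(1-\eps)Z_h>0$, so the two forms of the inequality give
\begin{equation}\label{eq:det}
\Wd(\tree)\le\eps n+D
\qquad\text{and}\qquad
D\ge(1-\eps)^{h+1}\eps n .
\end{equation}
By Proposition~\ref{prop:key} and Markov's inequality, $D_\eps(\T_n)\le\eps\sqrt n$ with
probability tending to $1$. On this event, \eqref{eq:det} yields
\[
\Wd(\T_n)\le2\eps n
\qquad\text{and}\qquad
\Ht(\T_n)+1\ge\frac{\ln n}{2\,|\ln(1-\eps)|}.
\]
As $\eps$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\subsection{Large critical trees are not too rare}

\begin{lem}\label{lem:subexp}
For each $\rho\in(0,1)$ there is $c>0$ such that $p_n\ge c\rho^n$ whenever $p_n>0$.
\end{lem}

\begin{proof}
Since $\sum_n np_n=\E|\T|=\infty$, there is $\ell\ge1$ with $p_{\ell+1}\ge\rho^\ell$. The
steps of the walk are at least $-1$, so the event $\{\zeta=\ell+1\}$ is contained in
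$B=\{S_1,\dots,S_\ell\ge0,\ S_\ell=0\}$. By the Markov property at time $\ell$, for all
$n\ge1$,
\[
p_{n+\ell}\ge\p(B)\,p_n\ge p_{\ell+1}\,p_n\ge\rho^\ell p_n .
\]
Thus $p_n/\rho^n$ is nondecreasing along each of the $\ell$ residue classes modulo $\ell$,
and so its nonzero values have a positive minimum.
\end{proof}

\subsection{Critical trees thin out slowly}

We will use Maclaurin's inequality \cite[Theorem~52]{HLP52}: if $y_1,\dots,y_n\ge0$ have
average $\bar y$, then for $1\le j\le n$,
\begin{equation}\label{eq:maclaurin}
\binom nj^{-1}\sum_{I\subseteq\{1,\dots,n\},\,|I|=j}\ \prod_{i\in I}y_i\le\bar y^{\,j}.
\end{equation}
(Indeed, if $y_r<\bar y<y_s$, replace these two numbers by $\bar y$ and $y_r+y_s-\bar y$.
This keeps their sum and increases their product, so the left side does not decrease.
After at most $n$ replacements, all the numbers equal $\bar y$.)

\begin{proof}[Proof of Proposition~\ref{prop:key}]
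For $\lambda\in[0,1]$, set
\[
Y_i=e^{-\lambda(X_i+\eps)}\qquad\text{and}\qquad\rho(\lambda)=\E\big[e^{Y_1-1}\big].
\]
Since $X_1\ge-1$, we have $0<Y_1\le e$. The derivative of $e^{Y_1-1}$ in $\lambda$ is
therefore dominated by the integrable variable $e^e|X_1+\eps|$, and we may differentiate
under the expectation. This gives $\rho'(0+)=-\E[X_1+\eps]=-\eps$. As $\rho(0)=1$, we can
fix $\lambda>0$ with $\rho:=\rho(\lambda)<1$.

Realize $\T_n$ as the tree with breadth-first degrees $X_1+1,\dots,X_n+1$, conditionally
on $\zeta=n$. By \eqref{eq:segment}, $e^{\lambda(Z_k-\eps R_k)}$ is then the product of
the last $R_k$ terms of $(Y_1,\dots,Y_n)$. Bounding the maximum by the sum over all
possible values $j$ of $R_k$, and using that $\zeta=n$ implies $S_n=-1$, we get
\begin{equation}\label{eq:sum}
p_n\,\E\big[e^{\lambda D_\eps(\T_n)}\big]
\le\sum_{j=1}^n\E\big[Y_{n-j+1}\cdots Y_n\,\I{S_n=-1}\big].
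\end{equation}
By symmetry, the $j$th term does not change if $\{n-j+1,\dots,n\}$ is replaced by any
other $j$-element subset of $\{1,\dots,n\}$. Averaging over these subsets and applying
\eqref{eq:maclaurin}, we see that this term is at most $\E[\bar Y^j\I{S_n=-1}]$, where
$\bar Y=(Y_1+\dots+Y_n)/n$. Next, $y\le e^{y-1}$ and $j\le n$, so
\[
\bar Y^j\le e^{j(\bar Y-1)}\le1+e^{n(\bar Y-1)}=1+\prod_{i=1}^ne^{Y_i-1}.
\]
By independence and \eqref{eq:dwass}, each term in \eqref{eq:sum} is thus at most
$\p(S_n=-1)+\rho^n=np_n+\rho^n$. With $c$ as in Lemma~\ref{lem:subexp}, we conclude that
\[
\E\big[e^{\lambda D_\eps(\T_n)}\big]\le n\Big(n+\frac{\rho^n}{p_n}\Big)
\le\Big(1+\frac1c\Big)n^2.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rk}
The proof also gives tail bounds. By \eqref{eq:det} and Proposition~\ref{prop:key}, for all
$h\ge0$,
\[
\p\big(\Wd(\T_n)\ge2\eps n\big)\le Cn^2e^{-\lambda\eps n},
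\qquad
\p\big(\Ht(\T_n)\le h\big)\le Cn^2e^{-\lambda\eps n(1-\eps)^{h+1}}.
\]
Given $M>0$ and $\gamma\in(0,1)$, choose $\eps$ with $M|\ln(1-\eps)|<\gamma$. It follows
that $\p(\Ht(\T_n)\le M\ln n)\le\exp(-n^{1-\gamma})$ for all large $n$.
\end{rk}

\section{\bf Generic critical trees are sometimes short and fat}\label{sec:sharp}

Fix $f$ as in Theorem~\ref{thm:sharp}. Say that a tree $\tree$ with $n$ vertices is
\emph{squat} if $\Ht(\tree)<f(n)\ln n$ and $\Wd(\tree)>n/f(n)$. The offspring distribution
will now vary, so we show it as a subscript. We write $\delta_N$ for the unit mass at $N$.

\begin{prop}\label{prop:atom}
Let $\nu$ be an offspring distribution, let $b>0$ satisfy $m(\nu)+b<1$, and set
$\nu^N=(1-b/N)\nu+(b/N)\delta_N$. Then
\[
\p_{\nu^N}\big(\T\text{ is squat}\,\big|\,|\T|>N\big)\longrightarrow1
\qquad\text{as }N\to\infty.
\]
\end{prop}

\subsection{From subcritical trees to critical trees}

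\begin{proof}[Proof of Theorem~\ref{thm:sharp} using Proposition~\ref{prop:atom}]
Let $\mathcal M$ be the set of all offspring distributions with mean at most $1$,
including $\delta_1$, with the $\ell^1$ distance. The mean is lower semicontinuous by
Fatou's lemma, so $\mathcal M$ is closed in $\ell^1$ and hence complete. For $j\ge1$, let
$U_j$ be the set of $\mu\in\mathcal M$ such that $m(\mu)>1-1/j$ and, for some $n\ge j$,
\begin{equation}\label{eq:open}
\p_\mu\big(|\T|=n,\ \T\text{ is squat}\big)>(1-1/j)\,\p_\mu\big(|\T|=n\big).
\end{equation}
Both sides of \eqref{eq:open} are polynomials in $\mu_0,\dots,\mu_{n-1}$. Together with
the semicontinuity of the mean, this shows that $U_j$ is open.

We claim that $U_j$ is also dense. Given $\nu$ with $m(\nu)<1$, choose $b>0$ with
$1-1/j<m(\nu)+b<1$. Then $\nu^N\in\mathcal M$, and as $N\to\infty$ we have $\nu^N\to\nu$
and $m(\nu^N)\to m(\nu)+b$. For large $N$, the probability in
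Proposition~\ref{prop:atom} exceeds $1-1/j$, so $\nu^N$ satisfies \eqref{eq:open} for at
least one $n>N$. Hence $\nu^N\in U_j$ for all large $N$. The claim follows, since mixing
with $\delta_0$ shows that the distributions with mean less than $1$ are dense in
$\mathcal M$.

By Baire's theorem, $\bigcap_jU_j$ is dense in $\mathcal M$, and in particular nonempty.
Any $\mu$ in this intersection is critical. Moreover, by \eqref{eq:open}, for each $j$
there is $n\ge j$ such that $\T_n$ is defined and is squat with probability greater than
$1-1/j$.
\end{proof}

\subsection{One rare large degree makes a subcritical tree squat}

\begin{proof}[Proof of Proposition~\ref{prop:atom}]
Let $a=m(\nu)+b$, so that $m(\nu^N)\le a<1$, and let $L=\inf_{n>N}f(n)$, which tends to
infinity with $N$. A tree $\tree$ is squat if $N<|\tree|<LN$, its height is less than
$L\ln N$, and it has a vertex of degree $N$. We bound the probability that each of these
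conditions fails on the event $\{|\T|>N\}$. Markov's inequality, applied to $|\T|$ and to
$Z_{\lceil L\ln N\rceil}(\T)$, gives
\[
\p_{\nu^N}\big(|\T|\ge LN\big)\le\frac1{(1-a)LN}=o(1/N),
\qquad
\p_{\nu^N}\big(\Ht(\T)\ge L\ln N\big)\le a^{L\ln N}=o(1/N).
\]
Also, $\nu^N_k\le\nu_k$ for all $k\ne N$, and $\E_\nu|\T|<\infty$, so
\[
\p_{\nu^N}\big(|\T|>N,\text{ no vertex has degree }N\big)
\le\p_\nu\big(|\T|>N\big)=o(1/N).
\]
Thus $\p_{\nu^N}(|\T|>N,\ \T\text{ is not squat})=o(1/N)$. Finally, the root has degree
$N$ with probability at least $b/N$, so $\p_{\nu^N}(|\T|>N)\ge b/N$.
\end{proof}

\section{\bf Further questions}\label{sec:questions}

\begin{enumerate}
\item We applied Proposition~\ref{prop:key} with $\eps$ fixed. If $\eps$ is allowed to
depend on $R_k$, can the argument give a lower bound on the height of the correct order,
in terms of the tail of $\mu$? The Cauchy case treated in \cite{ADK25} is a natural test.
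\item It is asked in \cite{ADK25} whether Theorem~\ref{thm:sharp} holds along all
admissible $n$, rather than along a subsequence. Section~\ref{sec:sharp} finds suitable
sizes by averaging, and does not answer this question.
\end{enumerate}

\end{document}
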